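\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{a4wide,amsmath,amssymb,amsthm,enumerate}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\px}{\partial_x}
\newcommand{\py}{\partial_y}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\ls}{\lesssim}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\title{Multi-solitons with radiation for the supercritical gKdV equations:\\ classification and optimal decay}
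\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Combet proved that the solutions of the $L^2$ supercritical gKdV equation which converge to a given sum of $N$ solitons with distinct speeds form an $N$-parameter family. We extend this classification to solutions which behave as $N$ solitons plus a free wave $e^{-t\px^3}v_+$ of arbitrary size. If $v_+\in H^1$ and $|x|^{1/3}v_+\in L^2$, the solitons follow explicit trajectories, up to $N$ translations, and for each choice of these translations the solutions form exactly an $N$-parameter family. The exponent $1/3$ is optimal. We construct a radiation with $|x|^sv_+\in L^2$ for all $s<1/3$ for which the asymptotic position of the first soliton is confined to a discrete set, and for which the count of parameters fails.
\end{abstract}

\section{Introduction}

\subsection{The generalized Korteweg-de Vries equation}

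Let $p>5$ be an integer. We study real solutions $u\in C([T,+\infty),H^1(\R))$ of
\begin{equation}\label{gkdv}\tag{gKdV}
\partial_tu+\px^3u+\px(u^p)=0,
\end{equation}
and identify two solutions which agree for large $t$. The Cauchy problem is locally well posed in $H^1$ by the work of Kenig, Ponce and Vega \cite{KPV}.

Two types of global solutions play a basic role. The first are the solitons $Q_c(x-ct-x_0)$, where $c>0$ and
\[
Q_c(x)=\left(\frac{c(p+1)}{2\cosh^2\big(\frac{p-1}2\sqrt c\,x\big)}\right)^{\frac1{p-1}},\qquad Q_c''+Q_c^p=cQ_c .
\]
For $p>5$, the mass $\int Q_c^2$ decreases with $c$ and solitons are linearly unstable \cite{PW92}. The second are the solutions which behave as a free wave $S(t)v_+$, where $S(t)=e^{-t\px^3}$; see \cite{Cote0,FP}. Soliton resolution predicts that typical global solutions are superpositions of these two types. We consider the problem of finding all the solutions which behave as a given superposition.

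\subsection{Multi-solitons and radiation}

Fix $N\geq1$ speeds $0<c_1<\dots<c_N$. Without radiation, the answer is known. For $p\leq5$, Martel \cite{Martel05} showed that exactly one solution converges to a given sum of solitons. For $p>5$, one such solution was found by C\^ote, Martel and Merle \cite{CMM}, and all of them by Combet.

\begin{theo}[\cite{Combet1} for $N=1$, \cite{Combet} for $N\geq2$]\label{th:combet}
Let $x_1,\dots,x_N\in\R$. The solutions of \eqref{gkdv} such that $\|u(t)-\sum_jQ_{c_j}(\cdot-c_jt-x_j)\|_{H^1}\to0$ as $t\to+\infty$ form a family $(\varphi_A)_{A\in\R^N}$ of pairwise distinct solutions.
\end{theo}

Later works characterize multi-solitons by non dispersion \cite{Friederich}, treat two solitons with the same limit speed \cite{Nguyen,Jendrej}, and construct invariant manifolds near one soliton \cite{JLZ}. For solitons with prescribed nonzero radiation, the closest results we know are the following.
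\begin{itemize}
\item For $p=4$ and $p=5$, C\^ote \cite{Cote4,Cote5} constructed a solution which behaves as a given sum of solitons plus a given free wave with enough decay.
\item For $p=4$ and one soliton, Koch and Marzuola \cite{KM} proved scattering near the soliton in the scaling space. They also constructed a solution with prescribed small radiation, limit speed and initial position.
\end{itemize}
These constructions give existence. To our knowledge, no analogue of the classification in Theorem~\ref{th:combet} is known when the radiation is nonzero.

\subsection{Main results and outline of the paper}

Our assumption on the radiation is
\begin{equation}\label{H}\tag{H}
v_+\in H^1(\R),\qquad\int_0^{\infty}\|v_+\|_{L^2(|x|>r)}^3\,dr<\infty .
\end{equation}
It holds if $v_+\in H^1$ and $|x|^{1/3}v_+\in L^2$. Indeed, the integrand is then $O(r^{-1/3}\|v_+\|^2_{L^2(|x|>r)})$, which is integrable by Fubini's theorem. For $\bx=(x_1,\dots,x_N)\in\R^N$, define
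\[
\bar X_j(t)=c_jt+x_j+\kappa_j\int_0^{c_jt}v_+(x)\,dx,\qquad
\kappa_j=\frac{2(p-3)}{p-5}\,\frac{\int Q_{c_j}}{\int Q_{c_j}^2},
\]
and consider the condition
\begin{equation}\label{asym}
\lim_{t\to+\infty}\Big\|u(t)-\sum_{j=1}^NQ_{c_j}\big(\cdot-\bar X_j(t)\big)-S(t)v_+\Big\|_{H^1}=0 .
\end{equation}
Let $\mathcal M_T(\bx)\subset H^1$ be the set of values $u(T)$ of the solutions on $[T,+\infty)$ which satisfy \eqref{asym}.

\begin{theo}\label{th:main}
Let $p>5$, $N\geq1$, $0<c_1<\dots<c_N$, and let $v_+$ satisfy \eqref{H}.
\begin{enumerate}
\item For every $\bx\in\R^N$, there is a family $(\varphi_{\bx,A})_{A\in\R^N}$ of pairwise distinct solutions of \eqref{gkdv} which satisfy \eqref{asym}. On each compact set of parameters, $A\mapsto\varphi_{\bx,A}$ is continuous with values in $L^\infty([T,+\infty),H^1)$ for $T$ large. Any two members of the family approach each other exponentially fast in $H^1$.
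\item Conversely, let $u$ be a solution such that
\begin{equation}\label{hyp}
\lim_{t\to+\infty}\Big\|u(t)-\sum_{j=1}^NQ_{c_j}\big(\cdot-y_j(t)\big)-S(t)v_+\Big\|_{H^1}=0
\end{equation}
for some continuous functions $y_j$ with $|y_j-y_k|\to\infty$ for $j\neq k$. Then $u=\varphi_{\bx,A}$ for a unique $(\bx,A)\in\R^{2N}$. Moreover, every set $\mathcal M_T(\bx)$ has Hausdorff dimension at most $N$.
\end{enumerate}
\end{theo}

\begin{rem}
The case $v_+=0$ contains Theorem~\ref{th:combet}. There is no smallness condition on $v_+$, and no rate of convergence is assumed in \eqref{hyp}. The integral in $\bar X_j$ may diverge under \eqref{H}, and then the solitons do not approach straight lines. See \cite{MM08} for earlier results on the convergence of the shift.
\end{rem}

One would like to remove the decay assumption. This is impossible, and the exponent $1/3$ cannot even be lowered.

\begin{theo}\label{th:sharp}
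Let $p>5$ and $c_1>0$. There exists $v_+\in H^\infty(\R)$, such that $\|v_+\|_{L^2(|x|>r)}=O(r^{-1/3})$ and $\int_0^rv_+$ converges as $r\to+\infty$, with the following properties.
\begin{enumerate}
\item There is a discrete set $\Sigma\subset\R$ such that, for all $N\geq1$ and all $c_N>\dots>c_1$, no solution satisfies \eqref{asym} if $x_1\notin\Sigma$.
\item For $N=1$, there are $x_1$ and $T$ such that $\mathcal M_T(x_1)$ has Hausdorff dimension at least $2$.
\end{enumerate}
\end{theo}

The threshold has a simple meaning. A wave packet of size $b$ which crosses a soliton changes its speed by $O(b^3)$, because the term of order $b^2$ cancels. If the crossing takes place at time $t$, the earlier positions of the soliton are changed by $O(tb^3)$. Condition \eqref{H} says that these displacements are summable over dyadic times.

Section~\ref{sec:prel} contains the linear estimates, including the quadratic cancellation (Lemma~\ref{lem:null}). In Section~\ref{sec:constr}, we construct the family by solving first for the remainder along given trajectories, and then for the trajectories. Section~\ref{sec:class} shows that every solution is obtained in this way. In Section~\ref{sec:sharp}, we prove that the cubic term does not vanish and deduce Theorem~\ref{th:sharp}.

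Several tools come from earlier work. We use the exponential weights of Pego and Weinstein \cite{PW94}, the virial identity of Martel \cite{Martel06}, and the smoothing estimates of \cite{Kato,KPV}. Local smoothing for the linearized flow, combined with relaxed orthogonality conditions, is the approach of \cite{KM} for one stable soliton.

\section{Preliminary results}\label{sec:prel}

\subsection{Notation}

We write $(f,g)=\int fg$, $\bc=(c_1,\dots,c_N)$ and $v(t)=S(t)v_+$. Throughout the paper, $v_+\in H^1$ and $\gamma$ is a nonincreasing function such that, for $t\geq1$,
\begin{equation}\label{gamma}
\|v_+\|_{L^2(|x|>t)}\leq\gamma(t),\qquad\gamma(t/2)\leq2\gamma(t),\qquad t^{-1/2}\ls\gamma(t)\ls t^{-1/3}.
\end{equation}
Under \eqref{H}, we take $\gamma(t)=t^{-1/2}+t^{-1}\int_0^t\|v_+\|_{L^2(|x|>r)}dr$. Hardy's inequality gives $\gamma\in L^3(1,\infty)$, and \eqref{gamma} follows by monotonicity. Assumption \eqref{H} itself is used only where it is stated.

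Implicit constants depend on $p$, $\bc$ and $v_+$. The letter $\sigma$ denotes small positive constants, and $T$ is always large.

\subsection{Linearized equation}

Let $c$ be one of the speeds. Put $Q=Q_c$, $\Lambda Q=\partial_cQ_c$, $V=pQ^{p-1}$ and $L=-\py^2+c-V$. The bounded solutions of $Lw=0$ are the multiples of $Q'$. Differentiation in $c$ and scaling give
\[
L\Lambda Q=-Q,\qquad q:=(Q,\Lambda Q)<0,\qquad\kappa=q^{-1}\textstyle\int\Lambda Q ,
\]
where $\kappa$ is the constant of the introduction. We recall the following facts.

\begin{lem}[\cite{PW92,CMM}; see {\cite[Section 2.2]{Combet}}]\label{lem:Z}
There are $e_c>0$ and smooth functions $Y^\pm$, decaying exponentially with their derivatives, such that $\py LY^\pm=\mp e_cY^\pm$. The functions $Z^\pm=LY^\pm$ satisfy $(Z^\pm,Q')=0$ and, after normalization, $(Y^+,Z^-)=1$. If $w\in H^1$ is orthogonal to $Z^+$, $Z^-$ and $Q'$, then $(Lw,w)\gtrsim\|w\|_{H^1}^2$.
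\end{lem}

Fix $\delta>0$ such that $100\delta$ is smaller than $\sqrt{c_1}$ and than these decay rates. Let $\rho(y)=1/\cosh(\delta y)$ and $H^s_\theta=e^{\theta y}H^s$. We modify $\py L$ by an operator of rank two:
\[
\cA w=\py\big(Lw+\ell(w)Q+\tilde\ell(w)Q'\big),\qquad
\ell(w)=\frac{(w,Q'+LQ'')}{\|Q'\|_{L^2}^2},\quad\tilde\ell(w)=-\frac{(w,Q)}{\|Q'\|_{L^2}^2}.
\]
These coefficients are chosen so that
\begin{equation}\label{damp}
(\cA w,Q)=(w,Q),\qquad(\cA w,Q')=(w,Q').
\end{equation}
We also write $\cA=-\py^3+c\py+\cK$, where $\cK=\py\cB$ and $\cB w=-Vw+\ell(w)Q+\tilde\ell(w)Q'$. For $\omega\in\R$, we denote by $\xi=\xi(\omega)$ the real root of $\xi^3+c\xi=\omega$.

\begin{lem}\label{lem:eigen}
Let $\omega\in\R$, $\rho^2f\in L^2(\R,\mathbb C)$ and $\cA f=i\omega f$. Then $f'-i\xi f$ and its derivatives are $O(e^{-\sqrt c|y|/2})$, so that $e^{-i\xi y}f$ has limits $b_\pm$ at $\pm\infty$. Moreover,
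\[
(f,Q)=(f,Q')=0,\qquad\int V'|f|^2=0,
\]
and $f=0$ if $b_+=0$ or $b_-=0$.
\end{lem}

\begin{proof}
The orthogonality follows from \eqref{damp}. The equation can be written
\begin{equation}\label{factor}
(\py^2+i\xi\py-\xi^2-c)(f'-i\xi f)=\cK f .
\end{equation}
The characteristic roots of the second order operator have real parts $\pm(c+3\xi^2/4)^{1/2}$. Hence $f'-i\xi f$ is the convolution of $\cK f$ with the decaying Green function, which gives the decay.

Put $\ell=\ell(f)$, so that $(Lf+\ell Q)'=i\omega f$. The function
\[
\psi=f-\frac{Lf+\ell Q}{c+\xi^2}=\frac{(\py+i\xi)(f'-i\xi f)+Vf-\ell Q}{c+\xi^2}
\]
decays exponentially. Since $\py L-L\py=-V'$, it satisfies
\begin{equation}\label{psi}
(i\omega-L\py)\psi=-V'f+\ell(Q'-i\xi Q).
\end{equation}
Multiply by $\bar f$ and integrate. The left side gives $-\bar\ell(\psi,Q')=0$, so $\int V'|f|^2=0$. The real part of the equation of $f$, multiplied by $\bar f$ and integrated, now gives $(c+3\xi^2)(|b_+|^2-|b_-|^2)=0$.

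Suppose that $b_+=b_-=0$. Then $f$ decays exponentially. If $\omega=0$, then $Lf=-\ell Q$. Thus $f$ is a combination of $\Lambda Q$ and $Q'$, and $f=0$ by orthogonality. If $\omega\neq0$, then $w=Lf$ solves $Lw'=i\omega w$. We use the identity of \cite{Martel06}. The bounded function $\zeta=-Q'/Q$ satisfies $\zeta'>0$, and $LQ'=0$ reads $\zeta''+(V-c)\zeta=3\zeta\zeta'-\zeta^3$. Integration by parts then gives
\[
0=\operatorname{Re}\int(Lw')\,\bar w\,\zeta=-\frac32\int\big|(w/Q)'\big|^2Q^2\zeta' .
\]
So $w$ is a multiple of $Q$, and $i\omega w=Lw'=0$. Hence $f$ is a multiple of $Q'$, and $f=0$.
\end{proof}

\begin{lem}\label{lem:res}
Let $\theta\in\{\pm\delta,\pm2\delta\}$ and $s\in\{0,1\}$. The operator $(i\omega-\cA)^{-1}:H^{s-2}_\theta\to H^s_\theta$ is well defined, smooth in $\omega\in\R$ and uniformly bounded. Its norm from $H^{s-1}_\theta$ to $H^s_\theta$ tends to $0$ as $|\omega|\to\infty$.
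\end{lem}

\begin{proof}
After conjugation by $e^{\theta y}$, the symbol of $-\py^3+c\py$ at frequency $k$ has real part $\theta(c-\theta^2+3k^2)$. So the statement holds for $G_\omega=(i\omega+\py^3-c\py)^{-1}$. The operator $G_\omega\cK$ is compact on $H^s_\theta$, and its norm tends to $0$ as $|\omega|\to\infty$. By Lemma~\ref{lem:eigen}, $1-G_\omega\cK$ is injective. We conclude by the Fredholm alternative and continuity in $\omega$.
\end{proof}

The next lemma is the quadratic cancellation. Its point is that the right side vanishes for exact solutions of the linearized equation.

\begin{lem}\label{lem:null}
Let $w_1,w_2$ be real functions on $\R_t\times\R_y$ and $g_i=\partial_tw_i-\cA w_i$. If the norms below are finite, then
\[
\Big|\iint V'w_1w_2\,dy\,dt\Big|\ls\|\rho^2g_1\|_{L^2_tH^{-2}}\|\rho^2w_2\|_{L^2_{t,y}}+\|\rho^2w_1\|_{L^2_{t,y}}\|\rho^2g_2\|_{L^2_tH^{-2}} .
\]
\end{lem}

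\begin{proof}
By Plancherel's theorem in $t$, it suffices to prove the corresponding bound for $\int V'f_1\bar f_2$, uniformly in $\omega$, when $(i\omega-\cA)f_i=g_i$. It is trivial if $\|\rho^2g_1\|_{H^{-2}}\geq\|\rho^2f_1\|_{L^2}$, so assume the contrary.

With a smooth cutoff, split $g_i=g_i^++g_i^-$, where $g_i^\pm\in H^{-2}_{\pm2\delta}$. Applying Lemma~\ref{lem:res} to each piece, we get $f_i=f_i^0+r_i$ with $\cA f_i^0=i\omega f_i^0$ and $\|\rho^2r_i\|_{L^2}\ls\|\rho^2g_i\|_{H^{-2}}$. By Lemma~\ref{lem:eigen} and polarization, $\int V'f_1^0\bar f_2^0=0$. Therefore $\int V'f_1\bar f_2=\int V'(r_1\bar f_2+f_1^0\bar r_2)$. Since $\|\rho^2f_1^0\|_{L^2}\ls\|\rho^2f_1\|_{L^2}$, the bound follows.
\end{proof}

\subsection{Airy equation}

Let $\alpha>0$ be a small constant. A \emph{path} on $[T,+\infty)$ is a pair $(X,C)$ of $\R^N$-valued functions, with $X$ Lipschitz and $C$ continuous, such that
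\[
|\dot X-\bc|\leq\alpha,\qquad|X-\bc t|\leq\alpha t,\qquad|C-\bc|\leq\alpha .
\]
Given a path, put $\rho_j=\rho(x-X_j(t))$ and $|w|_s=\sum_j\|\rho_jw\|_{H^s}$. On a time interval $I$, define
\begin{align*}
\|w\|_{\cX(I)}&=\|w\|_{L^\infty_tH^1}+\|w\|_{L^5_xL^{10}_t}+\|w_x\|_{L^5_xL^{10}_t}+\big\||w|_1\big\|_{L^2_t},\\
\|F\|_{\cY(I)}&=\inf\Big\{\|f_0\|_{L^1_xL^2_t}+\|\px f_0\|_{L^1_xL^2_t}+\sum_{j=1}^N\|f_j/\rho_j\|_{L^2_{t,x}}\ :\ F=\px f_0+\sum_{j=1}^Nf_j\Big\},\\
[w]_j&=\|e^{-\delta(x-X_j)}w\|_{L^\infty_tL^2\cap L^2_tH^1}.
\end{align*}
Elements of $\cX(I)$ are required to be continuous in $H^1$. We write $\cX(t)$ and $\cY(t)$ when $I=[t,+\infty)$, and we set $\cD F(t)=-\int_t^\infty S(t-s)F(s)\,ds$.

\begin{lem}\label{lem:airy}
\begin{enumerate}[(i)]
\item We have $\||S(t)f|_1\|_{L^2_t}\ls\|f\|_{L^2}$. If $w_t+w_{xxx}=F$ on $I=[T,T']$, then $\|w\|_{\cX(I)}\ls\|w(T')\|_{H^1}+\|F\|_{\cY(I)}$.
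\item If $F\in\cY(T)$, then $\|\cD F\|_{\cX(T)}\ls\|F\|_{\cY(T)}$ and $\cD F(t)\to0$ in $H^1$.
\item On $[T,+\infty)$ we have $[\cD f]_j\ls\|f/\rho_j\|_{L^2_{t,x}}$. Moreover, $\cD f$ is the only solution of $w_t+w_{xxx}=f$ such that $e^{-\delta(x-X_j)}w\in L^2_{t,x}$.
\end{enumerate}
\end{lem}

\begin{proof}
We recall from \cite[Section 3]{KPV} that
\[
\|S(t)f\|_{L^5_xL^{10}_t}+\|\px S(t)f\|_{L^\infty_xL^2_t}\ls\|f\|_{L^2},\qquad
\|w\|_{L^\infty_tL^2}+\|w_x\|_{L^\infty_xL^2_t}\ls\|f_0\|_{L^1_xL^2_t},
\]
where $w$ is the solution with $F=\px f_0$ and $w(T')=0$. With $\Theta_j=\tanh(\delta(x-X_j))$, Kato's identity gives
\[
\frac d{dt}\int w^2\Theta_j\leq-\sigma\|\rho_jw\|_{H^1}^2+2(F,\Theta_jw).
\]
For $F=\px f_0$, the time integral of the last term is $\ls\|f_0\|_{L^1_xL^2_t}(\|w_x\|_{L^\infty_xL^2_t}+\||w|_1\|_{L^2_t})$. For $F=f_k$, both this term and $\frac d{dt}\int w^2$ are $O(\|f_k/\rho_k\|_{H^{-1}}|w|_1)$. By linearity,
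\begin{equation}\label{L2level}
\|w\|_{L^\infty_tL^2}+\||w|_1\|_{L^2_t}\ls\|w(T')\|_{L^2}+\|f_0\|_{L^1_xL^2_t}+\sum_k\|f_k/\rho_k\|_{L^2_tH^{-1}} .
\end{equation}

The norm $L^5_xL^{10}_t$ obeys the same bound, by the argument of Christ and Kiselev \cite{CK}. Indeed, consider one source of norm $1$. Its squared norm is a continuous superadditive function of the time interval. So we can bisect $I$ repeatedly in such a way that the norm is at most $2^{-n/2}$ on each of the $2^n$ intervals of generation $n$. Decompose the region $s>t$ in Duhamel's formula into products of sibling intervals. The terms of generation $n$ have disjoint time supports, and each is $O(2^{-n/2})$ in $L^5_xL^{10}_t$. Their sum is $O(2^{n/5-n/2})$, which is summable. Applying these bounds to $w$ and $w_x$ proves (i) and (ii).

The estimate in (iii) follows from Kato's identity with the weight $-e^{-2\delta(x-X_j)}$. For uniqueness, note that if $w$ is a free wave, then the modulus of each Fourier mode of $e^{-\delta(x-X_j)}w$ is nondecreasing in time.
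\end{proof}

We estimate nonlinear terms by $\|f_1\cdots f_5\|_{L^1_xL^2_t}\leq\prod\|f_i\|_{L^5_xL^{10}_t}$, the other factors being placed in $L^\infty$. On short time intervals, this gives the usual contraction for \eqref{gkdv}. A solution in $C(I,H^1)$, with $I$ compact, has $\px(u^p)\in L^1_tL^2$. It therefore lies in $L^5_xL^{10}_t$ and is unique by the $L^2$ estimates above. Thus all solutions belong to $\cX(I)$ for compact $I$, and the flow is locally Lipschitz in $H^1$.

\begin{lem}\label{lem:v}
For every path and all $t\geq T$,
\[
\sup_{s\geq t}|v(s)|_0+\||v|_1\|_{L^2(t,\infty)}\ls\gamma(t),\qquad\|v(t)\|_{L^\infty}\ls t^{-1/6},\qquad\|v\|_{L^5_xL^{10}(t,\infty)}\ls t^{-1/9}.
\]
Moreover, there is a function $\cV$ with $\cV_x=v$, $\cV_t+v_{xx}=0$ and $|\cV|\ls t^{1/6}+|x|^{1/2}$, such that
\begin{equation}\label{prim}
\cV(t,x)=\int_0^{c_jt}v_++O(t^{-1/12})\qquad\text{for }|x-c_jt|\leq2t^{1/2}.
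\end{equation}
\end{lem}

\begin{proof}
Split $v_+$ at $x=c_1t/4$. The right part is controlled by Lemma~\ref{lem:airy}(i). For the left part $f$ we have $\|e^{\delta x}S(s)f\|_{H^1}\ls e^{\delta^3s}\|e^{\delta x}f\|_{L^2}$, so $|S(s)f|_1\ls e^{-\sigma s}$ for $s\geq t$. This gives the first bound.

By \eqref{gamma}, $\|v_+\|_{L^1(|x|<r)}\ls r^{1/6}$ for $r\geq1$. The kernel of $S(s)$ is $O(s^{-1/3}(1+|x|s^{-1/3})^{-1/4})$, so its norm in $L^5_xL^{10}(t,\infty)$ is $O(t^{-1/6})$. Splitting $v_+$ at $|x|=t^{1/3}$ gives the third bound. For the second, split smoothly at $|x|=t$, and use $\|f\|_{L^\infty}^2\leq\|f\|_{L^2}\|f_x\|_{L^2}$ for the outer part.

Finally, let $\cV(t,x)=\int_0^xv_++(k_t*v_+)(x)$, where $k_t(x)=k(xt^{-1/3})$ is the kernel of $\px^{-1}(S(t)-1)$. The function $k$ belongs to $L^2$ and decays exponentially at $+\infty$. Hence $k_t*v_+$ is $O(t^{1/6})$ everywhere, and $O(t^{1/6}\gamma(t))$ for $x\geq c_1t/2$. Since $|\int_{c_jt}^xv_+|\ls t^{1/4}\gamma(t)$ in the stated region, \eqref{prim} follows.
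\end{proof}

\subsection{Linearized equation around several solitons}

Given a path, we denote by $Q_j,V_j,Z_j^-,\ell_j,\tilde\ell_j,\cB_j,\cK_j$ the objects defined above for the speed $c_j$, translated by $X_j(t)$. We write $q_j$ for the corresponding value of $q$. Consider
\begin{equation}\label{lin}
w_t+w_{xxx}=\sum_j\cK_jw+F,\qquad a(t)=\big((w(t),Z_j^-)\big)_{1\leq j\leq N}.
\end{equation}
We call $a(t)$ the \emph{stable coordinates} of $w$.

\begin{prop}\label{prop:lin}
Let $\alpha$ be small and $T$ large.
\begin{enumerate}[(i)]
\item A solution $w\in\cX(I)$ on $I=[T,T']$ satisfies $\|w\|_{\cX(I)}\ls|a(T)|+\|w(T')\|_{H^1}+\|F\|_{\cY(I)}$.
\item For $F\in\cY(T)$ and $A\in\R^N$, there is a unique solution $w\in\cX(T)$ with $a(T)=A$ and $w(t)\to0$ in $H^1$. For $t\geq2T$, it satisfies
\begin{equation}\label{dyadic}
\|w\|_{\cX(t)}\ls\|F\|_{\cY(t/2)}+t^{-1/2}\|w\|_{\cX(t/2)} .
\end{equation}
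For every nonincreasing $\vartheta>0$ with $\vartheta(t/2)\leq2\vartheta(t)$,
\begin{equation}\label{weighted}
\sup_{t\geq T}\frac{\|w\|_{\cX(t)}}{\vartheta(t)}\ls\frac{|A|}{\vartheta(T)}+\sup_{t\geq T}\frac{\|F\|_{\cY(t)}}{\vartheta(t)} .
\end{equation}
\end{enumerate}
The same holds if only $\cK_1$ and $a_1$ are kept in \eqref{lin}.
\end{prop}

\begin{proof}
\emph{Step 1: One soliton.} We claim that the problem $w_t=\cA w+g$, $(w(T),Z^-)=A$ has a unique solution in $L^2([T,\infty),H^1_\delta)$, whose norm is $\ls|A|+\|g\|_{L^2_tH^{-1}_\delta}$.

Extend $g$ by zero. Lemma~\ref{lem:res} and the Fourier transform in $t$ give a solution of the equation, for which $(w,Z^-)$ is controlled in $H^1(\R_t)$. Let $\tilde Y$ be the orthogonal projection of $Y^+$ on $(Q')^\perp$. Then $\cA\tilde Y=-e_c\tilde Y$ and $(\tilde Y,Z^-)=1$. Adding a multiple of $e^{-e_c(t-T)}\tilde Y$ proves existence.

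Now let $g=0$ and $A=0$. By \eqref{damp} and square integrability, $(w,Q)=(w,Q')=0$. Then $\frac d{dt}(w,Z^\pm)=\pm e_c(w,Z^\pm)$, so $(w,Z^\pm)=0$. Lemma~\ref{lem:airy}(ii) and (iii), with source $\cK w$, show that $w(t)\to0$ in $H^1$. After a convolution in time, we may assume that $w(t)\in H^3$. Then $(Lw,w)$ is constant, hence zero, and $w=0$ by Lemma~\ref{lem:Z}.

The claim persists if $(\dot X_j-c_j)\py$ is added to $\cA$, since this operator has norm $O(\alpha)$ from $H^1_\delta$ to $H^{-1}_\delta$.

\emph{Step 2: A triangular system.} We look for $w=w_0+\dots+w_N$, where $w_0=\cD F$ and, for $j\geq1$,
\[
(\partial_t+\px^3)w_j=\cK_jw_j+\cK_j\sum_{k\neq j}w_k,\qquad(w_j(T),Z_j^-)=A_j-\sum_{k\neq j}(w_k(T),Z_j^-).
\]
Let $n_j=\|w_j\|_{\cX(T)}+[w_j]_j$. For $k>j$ we have $\rho_j\ls e^{-\sigma T}e^{-\delta(x-X_k)}$. By Step 1 and Lemma~\ref{lem:airy}, the $j$-th equation determines $w_j$ as a linear function of $A_j$ and of the other components, with
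\[
n_j\ls|A_j|+\|w_0\|_{\cX(T)}+\sum_{1\leq k<j}n_k+e^{-\sigma T}\sum_{k>j}n_k .
\]
The system is thus a small perturbation of a triangular one with identity diagonal. It has a solution, with $\sum n_j\ls|A|+\|F\|_{\cY(T)}$.

To prove (i), let $w_0$ solve the Airy equation with source $F$ and value $w(T')$ at $T'$, and let $w_j=\cD(\mathbf 1_{t<T'}\cK_jw)$. These functions solve the same system, with the coupling terms multiplied by $\mathbf 1_{t<T'}$. The same estimate applies.

\emph{Step 3: Weights.} Letting $T'\to\infty$ in (i) gives uniqueness, and $\|w\|_{\cX(s)}\ls|a(s)|+\|F\|_{\cY(s)}$ for all $s\geq T$. Since $|a|\ls|w|_1$, some $s\in[t/2,t]$ satisfies $|a(s)|\ls t^{-1/2}\|w\|_{\cX(t/2)}$. This proves \eqref{dyadic}, and \eqref{weighted} follows by induction on dyadic intervals.
\end{proof}

\section{Construction of a family of multi-solitons with radiation}\label{sec:constr}

Given a path, put $R_j=Q_{C_j}(x-X_j)$, $\Lambda R_j=(\Lambda Q_{C_j})(x-X_j)$ and $R=\sum R_j$. We look for solutions of the form
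\begin{equation}\label{decomp}
u=R+\eps,\qquad\eps=v+\eta,\qquad(\eps,R_j)=(\eps,\px R_j)=0\quad(1\leq j\leq N).
\end{equation}
Since $q_j\neq0$, the implicit function theorem shows that a function close in $L^\infty$ to a sum of distant solitons $Q_{c_j}$ has exactly one such decomposition with $\eps$ small in $L^\infty$. The parameters $(X,C)$ are locally Lipschitz in $u$, and $C^1$ in time along a solution.

From now on, $a(t)$ denotes the stable coordinates of $\eta$. We call $\eta$ \emph{small} if $\|\eta\|_{\cX(T)}\leq\alpha$ and $\eta(t)\to0$ in $H^1$. The symbol $\Delta$ denotes the difference between two objects of the same kind.

Let $K_0$ and $K$ be large constants, to be fixed in this order. Let $\cP_T$ be the set of paths such that, for $t\geq T$,
\[
|X-\bc t|\leq t^{1/2},\qquad|C-\bc|\leq\gamma(t)^{7/4},\qquad\|\dot X-C\|_{L^2(t,\infty)}\leq K\gamma(t).
\]
Fix $\bx\in\R^N$. Let $\cS_T$ be the set of solutions on $[T,+\infty)$ of the form \eqref{decomp} such that
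\[
(X,C)\in\cP_T,\qquad|X-\bar X|\leq1,\qquad X-\bar X\to0,\qquad\eta\text{ is small},\qquad|a(T)|\leq K_0\gamma(T).
\]

\begin{prop}\label{prop:key}
Assume \eqref{H}. The following holds for all $T\geq T_0(\bx)$.
\begin{enumerate}[(i)]
\item The map $u\mapsto a(T)$ is a bijection from $\cS_T$ onto the closed ball of radius $K_0\gamma(T)$ of $\R^N$. Any two elements of $\cS_T$ satisfy
\begin{equation}\label{lip}
\|\Delta\eta\|_{\cX(T)}+\gamma(T)\|(\Delta X,\Delta C)\|_{L^\infty(T,\infty)}\ls|\Delta a(T)| .
\end{equation}
\item There is $T'>T$ such that $|a(t)|<K_0\gamma(t)$ for all $u\in\cS_T$ and all $t\geq T'$.
\end{enumerate}
\end{prop}

We first deduce the existence of the family.

\begin{proof}[Proof of 1.\ of Theorem~\ref{th:main}]
By (ii), there are times $T_n\to\infty$ such that $\cS_{T_n}\subset\cS_{T_{n+1}}$ and, in the coordinates given by (i), each closed ball is sent into the interior of the next one. These maps are continuous by \eqref{lip}, and injective by uniqueness for the Cauchy problem. By invariance of domain, they are open embeddings of the open balls. So $\bigcup_n\cS_{T_n}$ is an increasing union of open subsets homeomorphic to $\R^N$. By Brown's theorem \cite{Brown}, such a space is homeomorphic to $\R^N$. Any such homeomorphism defines a family $(\varphi_{\bx,A})$ which satisfies \eqref{asym} and has the stated continuity.

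Two members of the family belong to $\cS_t$ for all large $t$. We have $|\Delta a|\ls|\Delta\eta|_0+|\Delta X||\eta|_0$, and $\|\eta\|_{\cX(t)}\ls\gamma(t)$ by Lemma~\ref{lem:eta} below. Thus \eqref{lip}, applied at time $t$, gives $\int_t^\infty|\Delta a|^2\ls|\Delta a(t)|^2$. It follows that this integral decays exponentially. Choose $s\in[t-1,t]$ with $|\Delta a(s)|=O(e^{-\sigma t})$ and apply \eqref{lip} at time $s$. Since $\gamma(s)\gtrsim s^{-1/2}$, we find that $\|\Delta u(t)\|_{H^1}$ decays exponentially.
\end{proof}

The rest of the section proves Proposition~\ref{prop:key}. Assumption \eqref{H} is used only in Section~\ref{sec:fixed}.

\subsection{Equation of $\eta$}

Given $(X,C,\eps)$, let $L_j=-\px^2+C_j-pR_j^{p-1}$ and $\cN_j=(R+\eps)^p-\sum_kR_k^p-pR_j^{p-1}\eps$. We define $(\mu,\nu)\in\R^{2N}$ and $M=\sum_k(\mu_k\px R_k-\nu_k\Lambda R_k)$ by the linear system
\begin{equation}\label{munu}
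\left\{\begin{aligned}
&(M,R_j)+\nu_j(\eps,\Lambda R_j)+(\cN_j,\px R_j)=0,\\
&(M,\px R_j)+(\eps,\nu_j\px\Lambda R_j-\mu_j\px^2R_j)+(\cN_j-L_j\eps,\px^2R_j)=(\eps,\px R_j).
\end{aligned}\right.
\end{equation}
It is invertible when $\eps$ is small in $L^\infty$ and the solitons are distant: the leading terms in the unknowns are $-q_j\nu_j$ and $\|Q_j'\|_{L^2}^2\mu_j$. With $\lambda_j=-(\eps,R_j)/\|\px R_j\|_{L^2}^2$, consider the auxiliary equation
\begin{equation}\label{aux}
\eps_t+\px\Big(\eps_{xx}+(R+\eps)^p-\sum_kR_k^p\Big)=M+\sum_k\lambda_k\px^2R_k .
\end{equation}
It makes sense along any path, and contains neither $\dot X$ nor $\dot C$.

\begin{lem}\label{lem:orth}
A solution of \eqref{gkdv} of the form \eqref{decomp} satisfies \eqref{aux}, $\dot X=C+\mu$ and $\dot C=\nu$.

Conversely, let $\eps=v+\eta$ solve \eqref{aux} with $\eta$ small, and suppose that $\dot X=C+\mu+\beta$ and $\dot C=\nu$ for some bounded function $\beta$. Then $u=R+\eps$ satisfies
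\begin{equation}\label{defect}
u_t+\px(u_{xx}+u^p)=\sum_k(\lambda_k\px^2R_k-\beta_k\px R_k),
\end{equation}
and $m=\big((\eps,R_j),(\eps,\px R_j)\big)_j$ satisfies $|m(t)|\ls\sup_{s\geq t}|\beta(s)||\eps(s)|_0$. In particular, if $\beta=0$, then $u$ is a solution of the form \eqref{decomp}.
\end{lem}

\begin{proof}
We have $\partial_tR_k+\px(\px^2R_k+R_k^p)=-(\dot X_k-C_k)\px R_k+\dot C_k\Lambda R_k$. For a solution, differentiating the relations $m=0$ shows that $(\dot X-C,\dot C)$ solves \eqref{munu}. This gives the first assertion, and the same identity gives \eqref{defect}. In the converse situation, \eqref{munu} and \eqref{aux} yield
\[
\dot m=m+O\big((|\mu|+e^{-\sigma t})|m|\big)+O(|\beta||\eps|_0).
\]
Since $\mu$ is small and $m$ is bounded, integration from $+\infty$ gives the bound on $m$.
\end{proof}

In terms of $\eta$, equation \eqref{aux} reads
\begin{equation}\label{eqeta}
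\eta_t+\eta_{xxx}=\sum_j\cK_j\eta+F(\eta),\qquad F(\eta)=\sum_j\cK_jv+\px(G-\eps^p)-\sum_j\nu_j\Lambda R_j,
\end{equation}
where
\[
G=\eps^p+\sum_jR_j^p-(R+\eps)^p+\sum_j\big(\mu_jR_j+\lambda_j\px R_j-\cB_j\eps\big).
\]

\begin{lem}\label{lem:point}
Along a path, let $\|\eps\|_{H^1}\ls1$ and $\|\eps\|_{L^\infty}\leq2\alpha$. We can write $G=\sum G_j$ in such a way that, for $s=0,1$,
\begin{align}
|\nu_j|&\ls|\eps|_0^2+e^{-\sigma t},\label{E1}\\
\Big|\nu_j-\frac1{2q_j}\int V_j'\eps^2\Big|&\ls(|\eps|_1+|C-\bc|)|\eps|_0^2+e^{-\sigma t},\label{E2}\\
|\mu_j-\ell_j(\eps)|&\ls(|\eps|_0+|C-\bc|)|\eps|_0+e^{-\sigma t},\label{E3}\\
\|G_j/\rho_j\|_{H^s}&\ls\big(\min(|\eps|_1,\|\eps\|_{L^\infty})+|C-\bc|\big)|\eps|_s+e^{-\sigma t}.\label{E4}
\end{align}
Only the $j$-th term of each norm $|\cdot|_s$ is needed on the right.

For two triples $(X,C,\eps)$ with $\Delta X$ bounded, the difference of each quantity on the left is bounded by the sum of three types of terms: the right side multiplied by $|\Delta X|+|\Delta C|$; the products on the right with one factor $\eps$ or $C-\bc$ replaced by $\Delta\eps$ or $\Delta C$; and $e^{-\sigma t}\|\Delta\eps\|_{H^1}$. The other factors may be taken from either triple.
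\end{lem}

\begin{proof}
Expand $\cN_j$ and $G$ by the multinomial formula, and assign each term of $G$ to a soliton which appears in it. Every term involving two different solitons, here or in \eqref{munu}, is $O(e^{-\sigma t})$. Every other term of index $j$ contains a factor $O(e^{-\sqrt{c_1}|x-X_j|/2})$, which absorbs the weights.

At $C=\bc$ and without interaction terms, the lowest order terms of \eqref{munu} give $q_j\nu_j=\frac12\int V_j'\eps^2$ and $\mu_j=\ell_j(\eps)$. Also $\lambda_j=\tilde\ell_j(\eps)$. Hence the terms of $G$ which are linear in $\eps$ cancel. Each remaining term has an additional factor $\eps$ or $C_j-c_j$. Using $\|\rho_j\eps\|_{L^\infty}\ls\|\rho_j\eps\|_{H^1}$, we obtain \eqref{E1}--\eqref{E4}.

All these terms are multilinear in $\eps$ and $C-\bc$. Their coefficients are smooth functions of $(X,C)$ and of the entries of the matrix of \eqref{munu}, and the derivatives of these coefficients have the same decay. The bounds on differences follow from the mean value theorem, since the local norms of the two triples are equivalent.
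\end{proof}

\subsection{Solving for $\eta$ along a given path}

\begin{lem}\label{lem:eta}
For $\alpha$ small, there is $K_0$ such that the following holds for $T$ large and for every path.
\begin{enumerate}[(i)]
\item There is $T'$, depending only on $T$, such that every small solution of \eqref{eqeta} satisfies $|a(t)|<K_0\gamma(t)$ for $t\geq T'$.
\item If $|A|\leq K_0\gamma(T)$, there is exactly one small solution with $a(T)=A$. For $t\geq T$, it satisfies
\begin{equation}\label{size}
\|\eta\|_{\cX(t)}+\big\||\eps|_0+|\mu|\big\|_{L^\infty(t,\infty)}+\big\||\eps|_1+|\mu|\big\|_{L^2(t,\infty)}\ls\gamma(t),\qquad\|\nu\|_{L^1(t,\infty)}\ls\gamma(t)^2 .
\end{equation}
\item Fix a bound for $\|\Delta X\|_{L^\infty}$; the constants and the size of $T$ may depend on it. Then $\Delta\eta$, $\Delta\mu$ and $\Delta\nu$ satisfy \eqref{size} with the right sides multiplied by $\|(\Delta X,\Delta C)\|_{L^\infty}+|\Delta A|/\gamma(T)$. Moreover, $\eta\in\cX(T)$, $\mu\in L^2$ and $\nu\in L^1$ are continuous under locally uniform convergence of such paths.
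\end{enumerate}
\end{lem}

\begin{proof}
By Lemma~\ref{lem:v} and $p\geq6$,
\begin{equation}\label{power}
\|\px(v^p)\|_{\cY(t)}\ls t^{-1/6}\,t^{-4/9}=t^{-11/18}.
\end{equation}
Together with Lemmas~\ref{lem:v} and~\ref{lem:point}, this gives
\begin{equation}\label{Flip}
\|F(0)\|_{\cY(t)}\ls\gamma(t),\qquad\|F(\eta)-F(\tilde\eta)\|_{\cY(I)}\ls\alpha\|\eta-\tilde\eta\|_{\cX(I)}
\end{equation}
whenever $I\subset[T,+\infty)$ and $\eta,\tilde\eta$ have norm at most $\alpha$ in $\cX(I)$. Here, each term of $\Delta(\eps^p)$ and $\px\Delta(\eps^p)$ has at least three undifferentiated factors which are $O(\alpha)$ in $L^5_xL^{10}_t$.

Let $n(t)=\|\eta\|_{\cX(t)}/\gamma(t)$ for a small solution. For $\alpha$ small, \eqref{dyadic} and \eqref{Flip} give $n(t)\leq O(1)+\frac12n(t/2)$ for $t\geq2T$. Since $n\leq2\alpha/\gamma(T)$ on $[T,2T]$, this proves (i) and fixes $K_0$.

By \eqref{weighted} with $\vartheta=\gamma$ and \eqref{Flip}, equation \eqref{eqeta} with $a(T)=A$ is solved by contraction in a ball $\{\sup n\leq K_1\}$. Uniqueness among small solutions follows from the case $\vartheta=1$. The other bounds in (ii) follow from Lemmas~\ref{lem:v} and~\ref{lem:point}.

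For (iii), write both equations with the operators of the first path. This changes the stable coordinates at time $T$ by $O(|\Delta X(T)|\gamma(T))$, and adds a source whose norm in $\cY(t)$ is
\[
\ls\big\|(|\Delta X|+|\Delta C|)(|\eps|_1+e^{-\sigma s})\big\|_{L^2_s(t,\infty)} .
\]
The Lipschitz bounds follow from \eqref{weighted} with $\vartheta=\gamma$. Continuity follows from the case $\vartheta=1$ and dominated convergence.
\end{proof}

\subsection{Control of the trajectories}

For $(X,C)\in\cP_T$ and $|A|\leq K_0\gamma(T)$, let $\eta,\mu,\nu$ be given by Lemma~\ref{lem:eta}, and put $\hat C(t)=\bc-\int_t^\infty\nu$. For two such data, define
\[
d=\max\Big(\|\Delta X\|_{L^\infty},\ \sup_{t\geq T}\frac{|\Delta C(t)|}{\gamma(t)^{7/4}},\ \sup_{t\geq T}\frac{\|\Delta(\dot X-C)\|_{L^2(t,\infty)}}{K\gamma(t)}\Big),\qquad D=d+\frac{|\Delta A|}{\gamma(T)} .
\]

\begin{lem}\label{lem:drift}
For $T\leq t\leq t'<\infty$, with constants depending on $K$,
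\begin{align}
\Big|\int_t^{t'}(\hat C_j-c_j)\Big|&\ls\gamma(t)^2+\sum_{i\geq0}\min(2^i,t'-t)\,\gamma(t+2^i)^3,\label{drift1}\\
\Big|\int_t^{t'}\mu_j-\kappa_j\int_{c_jt}^{c_jt'}v_+\Big|&\ls t^{-1/12}.\label{drift2}
\end{align}
For two data with $|\Delta X|\leq2$, the integrals $\int_t^{t'}\Delta\hat C_j$ and $\int_t^{t'}\Delta\mu_j$ satisfy the same respective bounds, multiplied by $D$.
\end{lem}

\begin{proof}
\emph{Step 1: The moving frame.} We have $\eps_t+\eps_{xxx}=\px\Phi$, where
\[
\Phi=\sum_k\cB_k\eps+G-\eps^p-\sum_k\nu_k\int_{-\infty}^x\Lambda R_k .
\]
Hence $\eps_j(t,y)=\eps(t,X_j+y)$ solves
\begin{equation}\label{frame}
\partial_t\eps_j=\cA\eps_j+\py H,\qquad H(t,y)=\big[(\dot X_j-c_j)\eps+\Phi-\cB_j\eps\big](t,X_j+y),
\end{equation}
where $\cA$ corresponds to the speed $c_j$. By Lemma~\ref{lem:point},
\[
\|\rho^2H\|_{L^2}\ls\big(|\dot X-C|+|C-\bc|+|\eps|_1\big)|\eps|_0+e^{-\sigma t}.
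\]
Note that $\gamma^{7/4}\in L^2(1,\infty)$. By \eqref{size}, on $[t,+\infty)$ we thus have
\begin{equation}\label{Hbound}
\|\rho^2\eps_j\|_{L^2_tL^2}\ls\gamma(t),\qquad\|\rho^2H\|_{L^2_tH^{-1}}\ls\gamma(t)^2,\qquad\|\rho^2H\|_{L^1_tH^{-1}}\ls\gamma(t).
\end{equation}
The differences $\Delta\eps_j$ and $\Delta H$ satisfy \eqref{Hbound} with an extra factor $D$. Indeed, at fixed $x$ they are controlled by Lemmas~\ref{lem:point} and~\ref{lem:eta}(iii). The change of frame costs a factor $|\Delta X|$ and one derivative. This derivative is available, since we control $\eps$ locally in $L^2_tH^1$, and $\rho^2H$ in $L^2$ rather than $H^{-1}$.

\emph{Step 2: The speed.} With $\theta(s)=\min(s-t,t'-t)$, we have $\int_t^{t'}(\hat C_j-c_j)=-\int_t^\infty\theta\nu_j$. Choose smooth functions $\chi_i$, $i\geq0$, supported in $J_i=t+[2^i,2^{i+2}]$, with $|\chi_i'|\ls2^{-i}$ and $\sum\chi_i^2=1$ on $[t+2,+\infty)$. The part of the integral which is not covered is $O(\gamma(t)^2)$.

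Put $\theta_i=\min(2^i,t'-t)$. By \eqref{E2} and \eqref{size},
\[
\int\theta\chi_i^2\nu_j=\frac1{2q_j}\iint V'\,(\theta\chi_i\eps_j)(\chi_i\eps_j)+O\big(\theta_i\gamma(t+2^i)^3\big).
\]
Apply Lemma~\ref{lem:null} to the two factors, using \eqref{frame} and \eqref{Hbound}. The terms containing $H$ contribute $O(\theta_i\gamma(t+2^i)^3)$. Since $|(\theta\chi_i)'|+\theta_i|\chi_i'|\ls1$, the derivatives of the cutoffs contribute $O(\|\rho^2\eps_j\|^2_{L^2(J_i\times\R)})$. Summing over $i$ gives \eqref{drift1}. For differences, apply the lemma to $\theta\chi_i\Delta\eps_j$ and to $\chi_i$ times the sum of the two functions $\eps_j$, and use the Cauchy--Schwarz inequality in $i$.

\emph{Step 3: The position.} Let $\Xi=\cD\Phi$, so that $\Xi_x=\eta$. The first three terms of $\Phi$ are $O(\gamma(s))$ in $L^2([s,\infty),L^1)$ for every $s\geq T$, and the kernel of $S(t)$ is $O(|t|^{-1/3})$. For the last term of $\Phi$, we use that the primitive of the Airy function is bounded. We obtain
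\[
\|\Xi(t)\|_{L^\infty}\ls\sum_{i\geq0}(2^it)^{1/6}\gamma(2^it)+\|\nu\|_{L^1(t,\infty)}\ls t^{-1/6}.
\]
The function $\Pi(t,y)=(\cV+\Xi)(t,X_j+y)$ solves $\Pi_t=L\eps_j+\ell(\eps_j)Q+\tilde\ell(\eps_j)Q'+H$. Let $\Psi=(\Lambda Q-Q')/q_j$, so that $\int\Psi=\kappa_j$. Since $L\Lambda Q=-Q$ and $\tilde\ell(\eps_j)\|Q'\|_{L^2}^2=-(\eps_j,Q)$, we find
\[
\frac d{dt}(\Pi,\Psi)=\ell_j(\eps)+(H,\Psi).
\]
By \eqref{E3} and \eqref{Hbound}, $\int_t^{t'}\mu_j=\big[(\Pi,\Psi)\big]_t^{t'}+O(\gamma(t))$. Now \eqref{drift2} follows from \eqref{prim} and the bound on $\Xi$.

In the same way $\|\Delta\Xi(t)\|_{L^\infty}\ls t^{-1/6}D$, and the translation of $\cV+\Xi$ changes $(\Pi,\Psi)$ by $O(|\Delta X||\eps|_0)$. This gives the bound on $\int\Delta\mu_j$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:key}}\label{sec:fixed}

Under \eqref{H}, the right side of \eqref{drift1} is $\ls\gamma(t)^2+\int_t^\infty\gamma^3$, uniformly in $t'$. This tends to $0$ as $t\to\infty$. So there is a unique function $\hat X$ such that
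\[
\frac d{dt}\hat X=\hat C+\mu,\qquad\hat X(t)-\bar X(t)\to0 .
\]
Fix $A$, and consider the map $(X,C)\mapsto(\hat X,\hat C)$ on $\{(X,C)\in\cP_T:|X-\bar X|\leq1\}$. This set is complete for the distance $d$. It contains $(\bar X,\bc)$ for $K$ and $T$ large, since $|\bar X-\bc t|\ls|\bx|+t^{1/6}$ and $\|v_+(c_j\,\cdot)\|_{L^2(t,\infty)}\ls\gamma(t)$.

The constants of Lemma~\ref{lem:eta} do not depend on $K$. We fix $K$ so large that
\[
\|\mu\|_{L^2(t,\infty)}\leq\tfrac12K\gamma(t),\qquad\|\Delta\mu\|_{L^2(t,\infty)}\leq\tfrac12K\gamma(t)D .
\]
We also have $|\hat C-\bc|\ls\gamma^2$ and $|\Delta\hat C|\ls\gamma^2D$. By Lemma~\ref{lem:drift}, $\|\hat X-\bar X\|_{L^\infty}=o(1)$ and $\|\Delta\hat X\|_{L^\infty}=o(1)D$ as $T\to\infty$. Hence, for $T$ large, the map preserves the set, and the distance between two images is at most $D/2$.

There is therefore a unique fixed point for each $A$, and two fixed points satisfy $d\leq|\Delta A|/\gamma(T)$. By Lemma~\ref{lem:orth}, the fixed points correspond exactly to the elements of $\cS_T$ with $a(T)=A$. Estimate \eqref{lip} follows from Lemma~\ref{lem:eta}(iii), and assertion (ii) is Lemma~\ref{lem:eta}(i).\qed

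\section{Classification of multi-solitons with radiation}\label{sec:class}

\subsection{Convergence at rate $\gamma$}

The following lemma uses only \eqref{gamma}. We keep the value of $K$ chosen above, whose definition does not involve \eqref{H}.

\begin{lem}\label{lem:rate}
Let $u$ be a solution satisfying \eqref{hyp}. For all large $T$, it has a decomposition \eqref{decomp} on $[T,+\infty)$ with $(X,C)\in\cP_T$, $\eta$ small and $|a(T)|\leq K_0\gamma(T)$. Moreover $X_j-y_j\to0$.
\end{lem}

\begin{proof}
Since $\|v(t)\|_{L^\infty}\to0$, the decomposition exists for large $t$, with $X_j-y_j\to0$, $C\to\bc$ and $\eta\to0$ in $H^1$. The pair $(\dot X-C,\dot C)$ solves \eqref{munu}. As $\|\eps\|_{L^\infty}\to0$ and the distances between solitons tend to infinity, we get $\dot X\to\bc$. So $(X,C)$ is a path for $T$ large, and $\eta$ solves \eqref{eqeta}.

The norm $\|\eta\|_{\cX([T,T'])}$ is finite and continuous in $T'$. As long as it is at most $\alpha$, Proposition~\ref{prop:lin}(i) and \eqref{Flip} give
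\[
\|\eta\|_{\cX([T,T'])}\ls\sup_{t\geq T}\|\eta(t)\|_{H^1}+\gamma(T).
\]
For $T$ large, this bound is smaller than $\alpha/2$. By continuity, $\eta$ is small.

By Lemma~\ref{lem:eta}(i), we have $|a(T)|\leq K_0\gamma(T)$ after increasing $T$, and then \eqref{size} holds. Since $\dot C=\nu$ and $\dot X=C+\mu$, we obtain $|C-\bc|\ls\gamma^2$ and $|X-\bc t|=O(t^{1/3})$. Thus $(X,C)\in\cP_T$ for $T$ large.
\end{proof}

\subsection{Identification of the solution}

\begin{proof}[Proof of 2.\ of Theorem~\ref{th:main}]
Decompose $u$ by Lemma~\ref{lem:rate}. Then $C=\hat C$ and $\dot X=\hat C+\mu$. By Lemma~\ref{lem:drift} and \eqref{H}, the function $X_j(t)-c_jt-\kappa_j\int_0^{c_jt}v_+$ satisfies the Cauchy criterion. Call its limit $x_j$. For this $\bx$, we have $u\in\cS_T$ for all large $T$, so $u=\varphi_{\bx,A}$ for a unique $A$. The vector $\bx$ is determined by \eqref{asym}.

Finally, the values at time $T_n$ of the elements of $\cS_{T_n}$ form a Lipschitz image of a ball of $\R^N$, by \eqref{lip}. The flow is locally Lipschitz, so $\mathcal M_T(\bx)$ is a countable union of Lipschitz images of subsets of $\R^N$. Its Hausdorff dimension is therefore at most $N$.
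\end{proof}

\section{Optimality of the decay condition}\label{sec:sharp}

In this section $c=c_1$, $Q=Q_{c_1}$ and $W=p(p-1)Q^{p-2}$.

\subsection{Wave packets}

Let $\phi_\omega=e^{i\xi y}$. Using the resolvent with values in $H^1_\delta$, define $E_\omega=\phi_\omega+(i\omega-\cA)^{-1}\cK\phi_\omega$, so that $\cA E_\omega=i\omega E_\omega$. For $\omega\neq0$, put
\[
h_\omega=E_\omega-\frac{\ell(E_\omega)}{i\omega}Q',\qquad\psi_\omega=h_\omega-\frac{Lh_\omega}{c+\xi^2}.
\]
Then $\py Lh_\omega=i\omega h_\omega$. Let $g\in C_c^\infty(\R\setminus\{0\})$ satisfy $g(-\omega)=\overline{g(\omega)}$. For $f\in\{\phi,E,h,\psi\}$ and $z\in\R$, define the real function
\[
f^z(t,y)=\int g(\omega)e^{i\omega t+i\xi z}f_\omega(y)\,d\omega .
\]
By Lemma~\ref{lem:res} and \eqref{factor}, the families $f_\omega$ are smooth in $\omega$. Hence, locally uniformly in $z$, the functions $\phi^z,E^z,h^z$ are Schwartz functions of $t$ with values in $\rho^{-1}H^1$. The same holds for $E^z-\phi^z$ with values in $H^1_\delta$, and for $\psi^z$ with values in $\rho^{10}H^3$. The definitions and the computation \eqref{psi} give
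\begin{equation}\label{packets}
\begin{gathered}
\partial_th^z=\py Lh^z,\qquad\partial_t(h^z-E^z)=-\ell(E^z)Q',\\
(\partial_t-L\py)\psi^z=-V'h^z,\qquad\py\psi^z=\py h^z-\partial_zh^z .
\end{gathered}
\end{equation}
The effect of the packet on a soliton shifted by $z$ will be described by
\[
\cH(z)=\iint W\,(h^z)^3\,dy\,dt,\qquad\cF=-\frac{\cH'}{8q}.
\]

\begin{lem}\label{lem:cubic}
One can choose $g$ so that the real analytic function $\cF$ vanishes at some point $z_*$ and is strictly increasing near $z_*$.
\end{lem}

\begin{proof}
With $\omega_3=-\omega_1-\omega_2$ and $\xi_i=\xi(\omega_i)$, we have
\[
\cH(z)=2\pi\iint g(\omega_1)g(\omega_2)g(\omega_3)\,e^{i(\xi_1+\xi_2+\xi_3)z}\,\tau\,d\omega_1d\omega_2,\qquad\tau=\int Wh_{\omega_1}h_{\omega_2}h_{\omega_3}.
\]
So $\cH$ is entire. The phase $\xi_1+\xi_2+\xi_3$ is analytic and nonconstant, hence $\cH(z)\to0$ as $|z|\to\infty$ by the Riemann--Lebesgue lemma. If $\tau$ is not identically zero, then by polarization $\cH(0)\neq0$ for some $g$. Replacing $g$ by $-g$ if necessary, $\cH$ attains a negative minimum at some $z_*$. The lemma then follows from analyticity and $q<0$.

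Suppose that $\tau\equiv0$. Fix $\omega_3\neq0$ and let $\omega_1\to+\infty$. Then $\xi_1+\xi_2\to0$, and $h_{\omega_i}-\phi_{\omega_i}\to0$ in $H^0_\delta$ for $i=1,2$, by Lemma~\ref{lem:res}. Hence $\int WE_{\omega_3}=\int Wh_{\omega_3}=0$. Letting $\omega_3\to0$, we obtain $\int Q^{p-2}E_0=0$.

We now compute this integral. The function $E_0$ is bounded, orthogonal to $Q$ and $Q'$, and satisfies $LE_0=c-\ell(E_0)Q$. By scaling, we may take $c=1$. The function
\[
P=1+\frac1{p-1}\Big((p-3)Q'\int_0^yQ^{p-2}-2Q^{p-1}\Big)
\]
solves $LP=1$, as one checks from $Q''=Q-Q^p$ and $(Q')^2=Q^2-\frac2{p+1}Q^{p+1}$. (For $p=4$, this formula is used in \cite{MM11}.) Since $(P,Q)=-\int\Lambda Q$, we get $E_0=P+\kappa\Lambda Q$. With $I_k=\int Q^k$, we have
\[
I_{p-1}=\frac{2(p+1)}{p-1},\qquad I_{2p-3}=\frac{(p-2)(p+1)}{3p-5}I_{p-2},
\]
where the second identity comes from $\int(Q^{p-2})''=0$. Therefore
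\[
\int Q^{p-2}P=I_{p-2}-\frac{3p-5}{(p-1)^2}I_{2p-3}=-\frac{p-3}{(p-1)^2}I_{p-2},\qquad
\int Q^{p-2}\Lambda Q=\frac{I_{p-1}}{2(p-1)}=\frac{p+1}{(p-1)^2},
\]
and
\[
\int Q^{p-2}E_0=\frac{p-3}{(p-1)^2I_2}\Big(\frac{2(p+1)}{p-5}I_1-I_2I_{p-2}\Big).
\]
By H\"older's inequality, $k\mapsto\log I_k$ is convex, so $I_2I_{p-2}\leq I_1I_{p-1}=\frac{2(p+1)}{p-1}I_1$. The integral is thus positive, which is a contradiction.
\end{proof}

Fix this function $g$. For $k\geq1$, put
\[
t_k=4^k,\qquad b_k=t_k^{-1/3},\qquad s_k=t_k+t_k^{1/100},\qquad J_k=[t_k-t_k^{1/100},s_k].
\]
We take as radiation the free wave
\[
v(t,x)=\sum_{k\geq1}b_k\,\phi^0(t-t_k,x-ct),\qquad v_+=v(0).
\]
The $k$-th term of $v_+$ is $O(b_k)$ in every $H^s$. By nonstationary phase, it decays rapidly with its derivatives for $|x|\gg t_k$. Hence $\|v_+\|_{H^1(|x|>r)}\ls r^{-1/3}$, and \eqref{gamma} holds with $\gamma$ a multiple of $t^{-1/3}$. Lemma~\ref{lem:v}, applied also to $v_+'$, gives $|v(t)|_1\ls t^{-1/3}$. Finally, the Fourier transform of $v_+$ vanishes near $0$. So $v_+$ is the derivative of an $H^1$ function, and $\int_0^rv_+$ converges.

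\subsection{Effect of the packets on the first soliton}

\begin{lem}\label{lem:kick}
Fix $B>0$. Let $T=s_{k_0}$ be large, let $(X,C)\in\cP_T$, and let $\eta$ be given by Lemma~\ref{lem:eta}(ii). Assume that
\[
\dot C=\nu,\qquad\dot X=C+\mu+\beta,\qquad|\beta|\leq B/t,\qquad|X_1-ct|\leq B,
\]
and put $z_k=X_1(s_k)-cs_k$. Then, for $k>k_0$ and $t\in[s_{k-1},s_k]$,
\begin{equation}\label{kick}
\int_t^{s_k}(C_1-c+\mu_1)=-\frac{s_k-t}{s_k-s_{k-1}}\sum_{l\geq k}4^{k-l}\cF(z_l)+o(1)\qquad(k\to\infty).
\end{equation}
The error is uniform in $t$. If $|A|\leq1/T$, it is also uniform in $k_0$, $A$ and the path.
\end{lem}

\begin{proof}
We call \emph{negligible} a quantity which is $O(t^{-n})$ for every $n$. By \eqref{size}, we have $|C-\bc|\ls t^{-2/3}$ and $|\dot X-\bc|+|\eps|_1\ls t^{-1/3}$. By Lemma~\ref{lem:orth}, $|m|+|\lambda|\ls t^{-4/3}$.

\emph{Step 1: First order expansion.} For $k>k_0$, let $E_{(k)}$ and $\phi_{(k)}$ denote $E^{z_k}$ and $\phi^{z_k}$ evaluated at $(t-t_k,x-ct-z_k)$. Let $\cK_{(k)}$ be the operator $\cK$ centered at $ct+z_k$. Then $b_k\phi_{(k)}$ is the $k$-th term of $v$, and $E_{(k)}-\phi_{(k)}=\cD(\cK_{(k)}E_{(k)})$ by Lemma~\ref{lem:airy}(iii). Write
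\[
\eta=\sum_{k>k_0}b_k(E_{(k)}-\phi_{(k)})+\eta^\flat+r,\qquad\eta^\flat=\sum_{j\geq2}\cD(\cK_j\eps),
\]
and let $v^\flat$ be the sum of the first $k_0$ terms of $v$. Then
\[
r_t+r_{xxx}=\cK_1r+\cK_1(v^\flat+\eta^\flat)+\sum_{k>k_0}b_k(\cK_1-\cK_{(k)})E_{(k)}+\px(G-\eps^p)-\sum_j\nu_j\Lambda R_j .
\]
We estimate the sources in $\cY(t)$.
\begin{itemize}
\item The function $\rho_1v^\flat$ is negligible in $H^1$. So is $\rho_1\eta^\flat$, by Lemma~\ref{lem:airy}(iii); the weighted identity used there applies to $\px\eta^\flat$ as well.
\item On $J_k$ we have $|X_1-ct-z_k|\ls b_kt_k^{1/100}$, and outside $J_k$ the function $\rho_1E_{(k)}$ is negligible. So the sum over $k$ is $O(t^{-2/3+1/100})$.
\item The last two terms are $O(t^{-2/3}+t^{-11/18})$, by Lemma~\ref{lem:point} and the computation \eqref{power}.
\end{itemize}
Moreover $(r(T),Z_1^-)-A_1$ is negligible. By \eqref{weighted} with $\vartheta=t^{-3/5}$, and with only $\cK_1$ kept, we obtain
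\begin{equation}\label{first}
\Big\|\rho_1\Big(\eps-\sum_{k>k_0}b_kE_{(k)}\Big)\Big\|_{(L^2\cap L^\infty)([t,\infty),H^1)}\ls t^{-3/5}.
\end{equation}
The constant depends only on $B$ and on a bound for $T|A|$. By \eqref{E1}, the integral of $|\nu_1|$ over $[t,+\infty)\setminus\bigcup_kJ_k$ is therefore $O(t^{-6/5})$.

\emph{Step 2: Removing the modulation on $J_k$.} Fix $k$. Write $b=b_k$ and $z=z_k$, and let $h,E,\psi$ stand for $h^z,E^z,\psi^z$ at time $t-t_k$. Put
\[
\zeta=X_1-ct-z,\qquad w(t,y)=(R+\eps)(t,ct+z+y)-Q(y).
\]
On $J_k$, \eqref{E3} and \eqref{first} give $\dot\zeta=b\,\ell(E)+O(t^{-3/5})$, and $\zeta(s_k)=0$. By \eqref{packets}, $-\zeta Q'=b(h-E)+O(t^{-0.59})$. Hence, on $J_k$,
\begin{equation}\label{wexp}
|\zeta|\ls b,\qquad\|\rho(w-bh)\|_{H^1}\ls t^{-0.59}.
\end{equation}
At the two endpoints of $J_k$, both $\zeta$ and $\rho_1\eps$ are $O(t^{-0.59})$. Since $|m|\ls t^{-4/3}$, we have at these endpoints
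\begin{equation}\label{ends}
(w,Q)=q(C_1-c)+o(1/t_k).
\end{equation}

\emph{Step 3: The change of speed.} By \eqref{defect}, $w_t=\py(Lw-\cN)+\mathcal E$, where $\cN=(Q+w)^p-Q^p-Vw$ and $\|\mathcal E\|_{L^2}\ls1/t$. By parity and \eqref{wexp}, $(\mathcal E,Q)=O(t^{-4/3})$. Expanding $(\cN,Q')$ and using \eqref{wexp}, we obtain
\[
\frac d{dt}(w,Q)=b\int V'hw-\frac{b^2}2\int V'h^2+\frac{b^3}6\int W'h^3+O(t^{-1.18}).
\]
On the other hand, \eqref{packets} gives
\[
\frac d{dt}(h,\psi)=-\int V'h^2,\qquad
\frac d{dt}(w,\psi)=-\int V'hw+\frac{b^2}2\int Wh^2\,\py\psi+O(b\,t^{-0.59}),
\]
and
\[
\iint Wh^2\,\py\psi=-\frac13\iint W'h^3-\frac13\cH'(z).
\]
We integrate over $J_k$, whose length is $2t_k^{0.01}$. The boundary terms containing $\psi$ are negligible, and the two terms containing $W'$ cancel. Since $b^3=1/t_k$, \eqref{ends} yields
\[
q\int_{J_k}\dot C_1=-\frac{\cH'(z_k)}{6t_k}+o(1/t_k).
\]

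\emph{Step 4: Conclusion.} Summing over the later intervals $J_l$ and using Step 1, we get, for $t\in[s_{k-1},s_k]\setminus J_k$,
\[
C_1(t)-c=-\frac4{3t_k}\sum_{l\geq k}4^{k-l}\cF(z_l)+o(1/t_k).
\]
We have $s_k-s_{k-1}\sim\frac34t_k$ and $\int_{J_k}|C_1-c|=o(1)$. Also $\int_t^{s_k}\mu_1=o(1)$, by \eqref{drift2} and the convergence of $\int_0^rv_+$. This proves \eqref{kick}.
\end{proof}

\subsection{Proof of Theorem~\ref{th:sharp}}

\begin{proof}[Proof of 1]
Let $u$ satisfy \eqref{asym}. By Lemma~\ref{lem:rate}, we can apply Lemma~\ref{lem:kick} with $\beta=0$, and $z_k$ converges to $z=x_1+\kappa_1\int_0^\infty v_+$. For $t=s_{k-1}$, the left side of \eqref{kick} is $z_k-z_{k-1}$, which tends to $0$. Hence $\cF(z)=0$. The function $\cF$ is analytic and not identically zero, so its zeros form a discrete set.
\end{proof}

\begin{proof}[Proof of 2]
Let $N=1$. By Lemma~\ref{lem:cubic}, there are $z_-<z_*<z_+$ and $f>0$ such that $\cF$ is strictly increasing on $[z_-,z_+]$ and $\cF(z_\pm)=\pm f$. Let $\pi$ be the nearest point projection of $\R$ onto $[z_-,z_+]$. Let $T=s_{k_0}$ be large, and fix any $z\in[z_-,z_+]$ and $|A|\leq1/T$.

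\emph{Step 1: A fixed point.} Consider the set of $(X,C)\in\cP_T$ such that $|X-ct|\leq B$ and $C$ is $1$-Lipschitz. It is convex, and compact for locally uniform convergence. For an element of this set, let $\mu$ and $\hat C$ be as in Lemma~\ref{lem:drift}, and put
\[
z_k=X(s_k)-cs_k,\qquad d_k=\int_{s_{k-1}}^{s_k}(\hat C-c+\mu),\qquad\hat z_{k_0}=z,\qquad\hat z_k=\pi(z_{k-1}+d_k)\quad(k>k_0).
\]
Define $\hat X$ by the conditions $\hat X(s_k)=cs_k+\hat z_k$ and $\frac d{dt}\hat X=\hat C+\mu+\beta$, where $\beta$ is constant on each interval $(s_{k-1},s_k)$.

The right side of \eqref{drift1} is bounded for $t'\leq5t$. Thus the integral of $\hat C-c+\mu$ over any subinterval of $[s_{k-1},s_k]$ is bounded independently of $B$ and $k$. We can therefore fix $B$ so that $|\beta|\leq B/t$ and $|\hat X-ct|\leq B$. For $T$ large, $(\hat X,\hat C)$ then belongs to the same set, by \eqref{size} and the choice of $K$. The map $(X,C)\mapsto(\hat X,\hat C)$ is continuous by Lemma~\ref{lem:eta}(iii). It has a fixed point by the Schauder--Tychonoff theorem.

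\emph{Step 2: The fixed point is a solution.} At the fixed point, $z_k=\pi(z_{k-1}+d_k)$ for $k>k_0$, and Lemma~\ref{lem:kick} gives
\begin{equation}\label{rec}
d_k=-\cF(z_k)-\sum_{l>k}4^{k-l}\cF(z_l)+o(1).
\end{equation}
For $k_0$ large, the error is smaller than $f/3$ for all $k>k_0$. If $z_k=z_+$, then $d_k<0$ and so $\pi(z_{k-1}+d_k)<z_+$, a contradiction. In the same way $z_k\neq z_-$. Hence $z_k=z_{k-1}+d_k$ for all $k>k_0$, which means that $\beta=0$. By Lemma~\ref{lem:orth}, $u=R+\eps$ solves \eqref{gkdv}.

\emph{Step 3: Convergence of the position.} Let $f^*=\limsup|\cF(z_k)|$, and suppose that $f^*>0$. Assume for instance that $\cF(z_k)\to f^*$ along a subsequence. By \eqref{rec}, $z_{k-1}\geq z_k+\frac23f^*-o(1)$ along this subsequence. Since $\cF$ is strictly increasing, $\liminf\cF(z_{k-1})>f^*$, which is impossible. So $z_k\to z_*$, and \eqref{kick} gives $X(t)-ct\to z_*$. Thus $u$ satisfies \eqref{asym} with $x_1=z_*-\kappa_1\int_0^\infty v_+$, a value which depends neither on $z$ nor on $A$.

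The locally Lipschitz map $u(T)\mapsto(X(T)-cT,a(T))$ therefore sends a subset of $\mathcal M_T(x_1)$ onto the rectangle $[z_-,z_+]\times[-1/T,1/T]$. It follows that $\mathcal M_T(x_1)$ has Hausdorff dimension at least $2$.
\end{proof}

\end{document}
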